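\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex\vrule height .12ex depth 0pt width 1.2ex}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
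\newtheorem{example}[theorem]{Example}

\title[Measure structured deformations with Borel densities]{Measure structured deformations\\ with extended-valued Borel densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relaxed energy of a measure structured deformation is represented as an integral on its effective domain, for Borel bulk and interfacial densities with values in $[0,+\infty]$. The only assumption is that every macroscopic deformation can be reached with finite energy, and it cannot be omitted. The representation contains a new term, carried by atoms. For coercive energies with a one-homogeneous interfacial density it takes the Goffman--Serrin form, with no upper bound, continuity, or recession condition on the bulk density. Under the classical assumptions, all singular densities are computed explicitly.
\end{abstract}

\maketitle
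\tableofcontents

\section{Introduction}\label{sec:intro}

A change of shape that looks smooth to the eye may be produced, at a finer scale, partly by stretching and partly by many small slips and openings. The structured deformations of Del Piero and Owen \cite{DPO} keep these two mechanisms apart. Next to the macroscopic deformation $g\colon\Omega\to\R^d$ of a body $\Omega\subset\R^N$, they carry a matrix field $G$ that records the smooth part of the submacroscopic changes.

Choksi and Fonseca \cite{CF} attached an energy to such a pair. Their starting point is
\begin{equation}\label{E}
E(u;\Omega)\coloneqq\int_\Omega W(\nabla u)\,\de x+\int_{\Omega\cap S_u}\psi([u],\nu_u)\,\de\cH^{N-1},\qquad u\in SBV(\Omega;\R^d),
\end{equation}
and the energy $I(g,G;\Omega)$ is the least limit of $E(u_n;\Omega)$ when $u_n\to g$ and the approximate gradients $\nabla u_n$ converge weakly to $G$. They represented $I$ as an integral on $SBV\times L^1$. A bounded sequence in $BV$, however, need only have a limit in the space $mSD\coloneqq BV\times\cM$ of \emph{measure structured deformations}. This space was introduced by Kr\"omer, Kru\v z\'ik, Morandotti, and Zappale, whose main result \cite[Theorem~2.4 and Remark~2.6]{KKMZ} is the formula of Goffman--Serrin type \cite{GS}
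\begin{equation}\label{GS}
I(g,G;\Omega)=\int_\Omega H\Big(\nabla g,\frac{\de G}{\de\cL^N}\Big)\de x+\int_\Omega H^\infty\Big(\frac{\de(D^sg,G^s)}{\de|(D^sg,G^s)|}\Big)\de|(D^sg,G^s)| .
\end{equation}
They assume that $\Omega$ is a Lipschitz domain; that $W$ is coercive, Lipschitz, of linear growth, and approaches its recession function at an algebraic rate; and that $\psi$ is continuous, and is subadditive, positively one-homogeneous and comparable to $|\lambda|$ in the jump $\lambda$. Their proof combines \cite{CF} with a semicontinuity theorem from \cite{ADR}.

The theory has also been developed in other directions. The global method for relaxation \cite{BFM} has been adapted to multi-level structured deformations \cite{BMZ}, to linearized elasticity \cite{FMZ}, and to $\mathbb C$-elliptic operators \cite{DZ}. Donati and Friedrich \cite{DF} treat interfacial densities comparable to $\min\{|\lambda|,1\}$ in the space $GBV_\star$. These works allow the densities to depend on $x$, which we do not consider. In their main results $G$ is an integrable function and the densities obey growth conditions from above. Such conditions exclude, for instance, a bulk density that is infinite when $\det\nabla u\leq0$.

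In this paper we remove the structural assumptions from the theorem of \cite{KKMZ}. The set $\Omega$ is any bounded open set, and $W$ and $\psi$ are Borel functions with values in $[0,+\infty]$. We only ask that for every $g\in BV$ there be some $G$ with $I(g,G;\Omega)<+\infty$. This holds for every $\psi$ if $W$ has at most linear growth, and for every $W\not\equiv+\infty$ if $\psi\leq C|\lambda|$ for small $\lambda$. Without it, $I$ can fail to be subadditive as a set function (Example~\ref{ex:F}). Our main result, Theorem~\ref{thm:main}, represents $I$ on all of $mSD$ when $E$ is coercive. When $E$ is not coercive, it identifies the set where $I$ is finite and represents $I$ there.

Two features of \eqref{GS} do not survive in this generality. The atoms of $G$ may carry an energy that is not one-homogeneous (Example~\ref{ex:atom}), as in the functionals on measures of Bouchitt\'e and Buttazzo \cite{BB}. Moreover, without coercivity the Cantor density need not be $H^\infty$ (Example~\ref{ex:coercive}). On the other hand, Theorem~\ref{thm:hom} shows that coercivity and the homogeneity of $\psi$ are enough for \eqref{GS}. It also solves the singular cell problems of \cite{KKMZ}: under the assumptions of that paper,
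\[
H^\infty(A,B)=\Phi(B)+\Psi(A-B)\qquad\text{whenever }\rank A\leq1,
\]
where $\Phi$ and $\Psi$ are the sublinear envelopes of $W^\infty$ and $\psi$. This is an application of the automatic convexity theorem of Kirchheim and Kristensen \cite{KK}; the envelope $\Psi$ appears in \v Silhav\'y's relaxation of purely interfacial energies \cite{Sil}. One question is left open. Our example of a non-homogeneous atomic energy has $N=1$, and for $N\geq2$ we prove that this energy is homogeneous only under additional conditions (Proposition~\ref{prop:atoms}).

The proof rests on a truncation. We allow competitors to have arbitrary defects, at a price $k$ per unit of volume and variation, and we penalize the boundary condition and the constraint on the mean gradient at the same price. The resulting minimum values are Lipschitz in the data, whatever $W$ and $\psi$ are. We compute their derivatives on small cubes, following the idea of the global method \cite{BFM} and, at Cantor points, the use of one-dimensional profiles in \cite{ADM,FM}. The defects are then removed by an iteration (Lemma~\ref{lem:repair}) similar in spirit to the proof of Alberti's Lusin theorem \cite{Al91}, and we let $k\to\infty$. No earlier relaxation or semicontinuity theorem is used.

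\section{Setting and the representation of the energy in $mSD$}\label{sec:setting}

Our notation for $BV$ functions is that of \cite{AFP}, except that $S_u$ denotes the set of approximate jump points. We write $\M\coloneqq\R^{d\times N}$, $BV(U)\coloneqq BV(U;\R^d)$, and $|U|\coloneqq\cL^N(U)$, and we set
\[
\ell_A(x)\coloneqq Ax,\qquad s_{\lambda,\nu}\coloneqq\lambda\chi_{\{x\cdot\nu>0\}},\qquad \cD\coloneqq\{(A,B)\in\M\times\M:\rank A\leq1\}.
\]
A \emph{box} is an open rectangular parallelepiped, and a \emph{unit cube} is an open cube of side one centered at the origin; both may have any orientation. We denote by $Q$ the unit cube parallel to the axes and by $Q_\nu$ a unit cube with two faces orthogonal to $\nu\in\Sph$. Values on the boundary of a box are always inner traces.

Let $\Omega\subset\R^N$ be nonempty, bounded, and open, and let $mSD\coloneqq BV(\Omega)\times\cM(\Omega;\M)$, where $\cM(\Omega;\M)=C_0(\Omega;\M)^*$. Let
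\[
W\colon\M\to[0,+\infty]\qquad\text{and}\qquad\psi\colon\R^d\times\Sph\to[0,+\infty]
\]
be Borel functions, with $\psi(-\lambda,-\nu)=\psi(\lambda,\nu)$ so that \eqref{E} is well defined. For $u_n\in SBV(\Omega)$ we write $u_n\wsto(g,G)$ if
\[
u_n\to g\ \text{ in }L^1(\Omega),\qquad\sup_n|Du_n|(\Omega)<+\infty,\qquad\nabla u_n\,\cL^N\wsto G\ \text{ in }\cM(\Omega;\M).
\]
As in \cite{KKMZ}, the energy of $(g,G)\in mSD$ is
\[
I(g,G;\Omega)\coloneqq\inf\Big\{\liminf_{n\to\infty}E(u_n;\Omega):u_n\wsto(g,G)\Big\}.
\]
Our standing assumption is
\begin{equation}\label{F}\tag{F}
\text{for every $g\in BV(\Omega)$ there is $G\in\cM(\Omega;\M)$ with $I(g,G;\Omega)<+\infty$.}
\end{equation}
We call $E$ \emph{coercive} if, for some $c>0$ and all $A,\lambda,\nu$,
\begin{equation}\label{C}\tag{C}
W(A)\geq c|A|-1/c\qquad\text{and}\qquad\psi(\lambda,\nu)\geq c|\lambda| .
\end{equation}
For $\eps>0$, the energy $E^{(\eps)}(u;\cdot)\coloneqq E(u;\cdot)+\eps|Du|$ has the form \eqref{E}, is coercive, and satisfies \eqref{F} if $E$ does. All objects built from it carry the superscript $(\eps)$.

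We now define the relaxed densities. Given $v\in BV_{\rm loc}(\R^N)$, $B\in\M$, a unit cube $P$, and $0\leq\alpha\leq N$, let
\[
\mathfrak e_\alpha(v,B;P)\coloneqq\inf\ \liminf_{n\to\infty}r_n^{-\alpha}E(u_n;r_nP),
\]
where the infimum runs over all $r_n\to0^+$ and $u_n\in SBV(r_nP)$ such that
\begin{equation}\label{adm}
u_n=v\ \text{ on }\partial(r_nP),\qquad r_n^{-\alpha}\!\int_{r_nP}\!\nabla u_n\,\de x\to B,\qquad\sup_n r_n^{-\alpha}|Du_n|(r_nP)<+\infty .
\end{equation}
The bulk, jump, and point densities are
\begin{equation}\label{densities}
\begin{gathered}
H(A,B)\coloneqq\mathfrak e_N(\ell_A,B;Q),\qquad h^j(\lambda,\Lambda,\nu)\coloneqq\mathfrak e_{N-1}(s_{\lambda,\nu},\Lambda;Q_\nu),\\
h^p(B)\coloneqq\mathfrak e_0(0,B;Q).
\end{gathered}
\end{equation}
By \eqref{F} there is $B_0$ with $W(B_0)<+\infty$. For $(A,B)\in\cD$ we put
\begin{equation}\label{hc}
H^\infty(A,B)\coloneqq\lim_{t\to+\infty}\frac{H(B_0+tA,B_0+tB)}{t},\qquad h^c(A,B)\coloneqq\inf_{\eps>0}\big(H^{(\eps)}\big)^\infty(A,B).
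\end{equation}
Proposition~\ref{prop:limit} shows that these limits exist, that $h^c$ does not depend on $B_0$, and that all four densities are Borel functions.

Given $(g,G)\in mSD$, we decompose
\[
G=G^a\cL^N+G^j_g+G^c_g+G^d_g+G^p_g .
\]
Here $G^j_g\ll|D^jg|$ and $G^c_g\ll|D^cg|$, while $G^d_g$ and $G^p_g$ are the nonatomic and the purely atomic part of the component of $G$ that is singular with respect to $\cL^N+|Dg|$. Since $\de D^cg/\de|D^cg|$ has rank one $|D^cg|$-a.e.\ by Alberti's theorem \cite{Al93}, we may define
\begin{equation}\label{J}
\begin{aligned}
J(g,G;\Omega)\coloneqq{}&\int_\Omega H(\nabla g,G^a)\,\de x+\int_{S_g}h^j\Big([g],\frac{\de G^j_g}{\de(\cH^{N-1}\res S_g)},\nu_g\Big)\de\cH^{N-1}\\
&+\int_\Omega h^c\Big(\frac{\de D^cg}{\de|D^cg|},\frac{\de G^c_g}{\de|D^cg|}\Big)\de|D^cg|+\int_\Omega h^c\Big(0,\frac{\de G^d_g}{\de|G^d_g|}\Big)\de|G^d_g|\\
&+\sum_{x\text{ atom of }G^p_g}h^p\big(G(\{x\})\big).
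\end{aligned}
\end{equation}

\begin{theorem}[integral representation]\label{thm:main}
Assume \eqref{F} and let $(g,G)\in mSD$.
\begin{enumerate}
\item[(i)] If $E$ is coercive, then $I(g,G;\Omega)=J(g,G;\Omega)$, and $h^c=H^\infty$.
\item[(ii)] In general,
\[
I(g,G;\Omega)=\begin{cases}J(g,G;\Omega)&\text{if }J^{(1)}(g,G;\Omega)<+\infty,\\+\infty&\text{otherwise.}\end{cases}
\]
If $W(A)\leq C(1+|A|)$ and $\psi(\lambda,\nu)\leq C|\lambda|$, the first case always occurs.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The formula simplifies when $\psi$ is homogeneous. In the last part of the next theorem, which is proved in Section~\ref{sec:hom}, we use the condition
\begin{equation}\label{Rec}\tag{R}
\begin{gathered}
W(A)\leq C(1+|A|),\quad\text{and}\quad W(A)-W^\infty(A)=o(|A|)\ \text{ as }|A|\to\infty\\
\text{for some positively one-homogeneous }W^\infty\colon\M\to\R .
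\end{gathered}
\end{equation}

\begin{theorem}[homogeneous interfacial densities]\label{thm:hom}
Assume \eqref{F}, and let $\psi(t\lambda,\nu)=t\psi(\lambda,\nu)$ for all $t>0$.
\begin{enumerate}
\item[(i)] We have $h^j(\lambda,\Lambda,\nu)=h^c(\lambda\otimes\nu,\Lambda)$ and $h^p(B)=h^c(0,B)$. In particular, if $E$ is coercive, then \eqref{GS} holds on all of $mSD$.
\item[(ii)] If $W$ is real-valued and $\psi(\lambda,\nu)\leq C|\lambda|$, then
\begin{equation}\label{unitcell}
H(A,B)=\inf\Big\{E(u;Q):u\in SBV(Q),\ u=\ell_A\text{ on }\partial Q,\ \int_Q\nabla u\,\de x=B\Big\}.
\end{equation}
\item[(iii)] If \eqref{Rec} holds and $\psi(\lambda,\nu)\leq C|\lambda|$, then
\begin{equation}\label{explicit}
h^c(A,B)=\Phi(B)+\Psi(A-B)\qquad\text{for all }(A,B)\in\cD,
\end{equation}
where, all sums being finite,
\begin{align*}
\Phi(B)&\coloneqq\inf\Big\{\sum\nolimits_iW^\infty(B_i):\sum\nolimits_iB_i=B\Big\},\\
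\Psi(A)&\coloneqq\inf\Big\{\sum\nolimits_i\psi(\lambda_i,\nu_i):\sum\nolimits_i\lambda_i\otimes\nu_i=A\Big\}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:F}
Each of the following conditions implies \eqref{F}:
\begin{enumerate}
\item[(a)] $W(A)\leq C(1+|A|)$ for all $A$;
\item[(b)] $W(B_0)<+\infty$ for some $B_0$, and $\psi(\lambda,\nu)\leq C|\lambda|$ for all $\nu$ and all $\lambda$ in a neighborhood of $0$.
\end{enumerate}
By weak$^*$ compactness it suffices to approximate $g$ in $L^1$ with bounded energy and variation. In case (a), use the smooth approximation of \cite[Theorem~3.9]{AFP}. In case (b), approximate $g-\ell_{B_0}$ in this way, replace each component $w$ of the smooth function by $\delta\lfloor w/\delta+t\rfloor$, and add $\ell_{B_0}$. By the coarea formula, $t\in(0,1)$ can be chosen so that the variation of the component does not increase. The resulting function has approximate gradient $B_0$ and jumps of size at most $\delta\sqrt d$.
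\end{remark}

\begin{remark}
The assumptions of \cite{KKMZ} imply \eqref{F}, \eqref{C}, and \eqref{Rec}, and \eqref{unitcell} is the bulk density of that paper. Thus Theorem~\ref{thm:hom} contains its main result. It also gives \eqref{GS} for $\psi=|\lambda|$ and \emph{every} coercive Borel function $W\not\equiv+\infty$. For example, $W$ may grow linearly in some directions and exponentially in others, blow up as $\det A\to0^+$, or be finite only on $SO(N)$.
\end{remark}

Besides standard facts on $BV$ functions and the rank-one theorem, we will use the following two results.

\begin{theorem}[{Morse \cite{Morse}; see also \cite[Chapter~1]{FL}}]\label{thm:morse}
Let $\mu$ be a finite positive Radon measure on $\Omega$.
\begin{enumerate}
\item[(i)] If $\tau$ is a finite vector-valued Radon measure on $\Omega$, then for $\mu$-a.e.\ $x$ and every unit cube $P$ we have $\big|\tau-\frac{\de\tau}{\de\mu}(x)\mu\big|(x+rP)=o(\mu(x+rP))$ as $r\to0$.
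\item[(ii)] If a family of closed cubes in $\Omega$ contains arbitrarily small cubes centered at $\mu$-a.e.\ point, then a countable disjoint subfamily covers $\mu$-almost all of $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Kirchheim and Kristensen \cite[Theorem~1.1]{KK}}]\label{thm:KK}
Let $\cD_0$ be a spanning subset of a finite-dimensional real vector space $X$, closed under multiplication by real numbers. Let $f\colon X\to\R$ be positively one-homogeneous and convex along every line with direction in $\cD_0$. Then for each $Z\in\cD_0$ there is a linear function $L\leq f$ with $L(Z)=f(Z)$.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

Throughout this section we assume \eqref{F}, and $k$ is a positive integer. Two elementary facts will be used repeatedly. First, let $v\in BV(U)$, let $R_i\subset U$ be finitely many disjoint boxes, and let $u_i\in BV(R_i)$. Then $z\coloneqq\sum_i\chi_{R_i}(u_i-v)$ belongs to $BV(\R^N)$ and
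\begin{equation}\label{paste}
|Dz|\Big(\R^N\setminus\bigcup\nolimits_iR_i\Big)\leq\sum\nolimits_i\|u_i-v\|_{L^1(\partial R_i)} .
\end{equation}
We say that $v+z$ is obtained by \emph{pasting} the $u_i$ into $v$. Second, if $P$ is a unit cube and $w\in BV(rP)$, then
\begin{equation}\label{fubini}
\int_0^r\|w\|_{L^1(\partial(\rho P))}\,\de\rho=2\|w\|_{L^1(rP)} .
\end{equation}

\subsection{Truncated energies and removal of defects}

Let $U\subset\R^N$ be bounded and open. For $u\in BV(U)$ set $\sigma_u\coloneqq\cL^N+|Du|$. For Borel sets $S\subset U$, define $E(u;S)$ as in \eqref{E} if $|D^cu|(S)=0$, and as $+\infty$ otherwise. Then $E(u;\cdot)=e_u\sigma_u$ for a Borel function $e_u\colon U\to[0,+\infty]$. The \emph{truncated energy} is $E_k(u;\cdot)\coloneqq\min\{e_u,k\}\sigma_u$, that is,
\begin{align*}
E_k(u;S)={}&\int_S\min\{W(\nabla u),k(1+|\nabla u|)\}\,\de x\\
&+\int_{S\cap S_u}\min\{\psi([u],\nu_u),k|[u]|\}\,\de\cH^{N-1}+k|D^cu|(S).
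\end{align*}
Both $E(u;S)$ and $E_k(u;S)$ depend on $u$ only through $Du\res S$. If \eqref{C} holds and $k\geq c$, then
\begin{equation}\label{coerk}
E(u;U)\geq E_k(u;U)\geq c|Du|(U)-|U|/c .
\end{equation}
Let $BV_0(U)$ be the closed subspace of those $z\in BV(\R^N)$ that vanish a.e.\ outside $U$ and satisfy $|Dz|(\R^N\setminus U)=0$. If $U$ is a box, its elements have zero trace on $\partial U$.

\begin{lemma}\label{lem:repair}
There is $K>0$ with the following property. For every $k\geq K$, every bounded open set $U\subset\R^N$, every $u\in BV(U)$, and every $\eta>0$, there is $z\in BV_0(U)$ such that $u+z\in SBV(U)$ and
\[
E(u+z;U)\leq E_k(u;U)+\eta,\qquad|Dz|(U)\leq\frac Kk\,E_k(u;U)+\eta,\qquad\|z\|_{L^1}\leq\eta .
\]
\end{lemma}

\begin{proof}
All cubes in this proof are open and parallel to the axes.

\smallskip\noindent\textbf{Step 1: A linear bound.}
We claim that there is $K_0>0$ such that, for every $A\in\M$, there are a cube $R_0$ and $u_n\to\ell_A$ in $L^1(R_0)$ with
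\[
E^{(1)}(u_n;R_0)\leq K_0(1+|A|)|R_0|\qquad\text{for all }n .
\]
Otherwise, for each $i\geq1$ there is $A_i$ such that $\liminf_nE^{(1)}(u_n;R)\geq2^i(1+|A_i|)|R|$ for every cube $R$ and every sequence $u_n\to\ell_{A_i}$ in $L^1(R)$. For small $\delta>0$ we can place in $\Omega$ disjoint cubes $R_i$, with centers $x_i$, such that $(1+|A_i|)|R_i|=\delta2^{-i}$; indeed, the sum of their sides is $O(\delta^{1/N})$. The function $\chi_{R_i}A_i(x-x_i)$ has total variation at most $C_N|A_i||R_i|$, so the sum $g$ of these functions belongs to $BV(\Omega)$. Every sequence $u_n\to g$ in $L^1(\Omega)$ satisfies $\liminf_nE^{(1)}(u_n;\Omega)\geq\sum_i\delta=+\infty$. This contradicts \eqref{F}.

\smallskip\noindent\textbf{Step 2: Affine functions.}
In this step and the next we show that for every bounded open $V$, $u\in BV(V)$, and $\eta>0$ there are $z\in BV_0(V)$ and a Borel set $S\subset V$ with
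\begin{equation}\label{onestep}
\|z\|_{L^1}\leq\eta,\qquad\sigma_{u+z}(S)\leq\eta,\qquad E^{(1)}(u+z;V\setminus S)\leq K_0\,\sigma_u(V).
\end{equation}
First let $V$ be a cube and $u=\ell_A$. Divide the cube $R_0$ of Step~1 into $l^N$ congruent cubes. Along a subsequence, one of them, $R'$, satisfies $E^{(1)}(u_n;R')\leq K_0(1+|A|)|R'|$. By \eqref{fubini}, along a further subsequence, $u_n\to\ell_A$ in $L^1(\partial R'')$ for almost every cube $R''\subset\subset R'$ concentric with $R'$. If $l$ is large, finitely many disjoint translates $R'+y_i\subset V$ fill $V$ up to an arbitrarily small volume. Put
\[
z\coloneqq\sum\nolimits_i\big(\chi_{R''}(u_n-\ell_A)\big)(\cdot-y_i),\qquad S\coloneqq V\setminus\bigcup\nolimits_i(R''+y_i).
\]
The last inequality in \eqref{onestep} holds by translation invariance. By \eqref{paste},
\[
\sigma_{u+z}(S)\leq(1+|A|)|S|+\sum\nolimits_i\|u_n-\ell_A\|_{L^1(\partial R'')} .
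\]
The other two inequalities follow by choosing first $l$, then $R''$, and then $n$.

\smallskip\noindent\textbf{Step 3: General functions.}
Choose an open set $V'\subset\subset V$ with $\sigma_u(V\setminus V')<\eta/4$, and $\varphi\in C_c^\infty(V;[0,1])$ equal to $1$ near $\overline{V'}$. Let $u_\delta$ be a mollification of $u$ and $\tilde u\coloneqq u+\varphi(u_\delta-u)$. Since $D\tilde u=(1-\varphi)Du+\varphi Du_\delta+(u_\delta-u)\otimes\nabla\varphi\,\cL^N$, for small $\delta$ we have
\[
\|\tilde u-u\|_{L^1}<\eta/2,\qquad\sigma_{\tilde u}(V\setminus V')<\eta/2,\qquad\sigma_{\tilde u}(V')\leq\sigma_u(V).
\]
Fix such a $\delta$. Let $R_i$ be the cubes of a grid of mesh $s$ that are contained in $V'$. Let $A_i$ be the mean of $\nabla\tilde u$ on $R_i$, and let $a_i$ be the affine function with gradient $A_i$ that agrees with $\tilde u$ at the center of $R_i$. As $\tilde u$ is smooth near $\overline{V'}$, we have $|\tilde u-a_i|=O(s^2)$ on $R_i$, uniformly in $i$. Hence, as $s\to0$,
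\[
\sum\nolimits_i\big(\|\tilde u-a_i\|_{L^1(R_i)}+\|\tilde u-a_i\|_{L^1(\partial R_i)}\big)+\sigma_{\tilde u}\Big(V'\setminus\bigcup\nolimits_iR_i\Big)\to0 .
\]
Moreover, $\sum_i(1+|A_i|)|R_i|\leq\sigma_u(V)$. Fix $s$ small, and apply Step~2 to $a_i$ on $R_i$ with a sufficiently small tolerance, obtaining $z_i$ and $S_i$. Pasting the functions $a_i+z_i$ into $\tilde u$ gives a function $u+z$, where $z$ has compact support in $V$. By \eqref{paste}, it satisfies \eqref{onestep} with $S\coloneqq(V\setminus\bigcup_iR_i)\cup\bigcup_iS_i$.

\smallskip\noindent\textbf{Step 4: Iteration.}
Let $K\coloneqq K_0+2$, let $k,U,u,\eta$ be as in the statement, and put $\eta'\coloneqq\eta/(2K)$ and $S_0\coloneqq\{e_u>k\}$. Then
\begin{equation}\label{split}
E_k(u;U)=E(u;U\setminus S_0)+k\sigma_u(S_0).
\end{equation}
Set $u_0\coloneqq u$ and choose an open set $V_0$ with $S_0\subset V_0\subset U$ and $t_0\coloneqq\sigma_u(V_0)\leq\sigma_u(S_0)+\eta'$. By \eqref{onestep} and outer regularity we find, inductively, $z_i\in BV_0(V_i)$ and open sets $V_{i+1}\subset V_i$ such that $u_{i+1}\coloneqq u_i+z_i$ and $t_{i+1}\coloneqq\sigma_{u_{i+1}}(V_{i+1})$ satisfy
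\[
\|z_i\|_{L^1}+t_{i+1}\leq2^{-i-1}\eta',\qquad E^{(1)}(u_{i+1};V_i\setminus V_{i+1})\leq K_0t_i .
\]
Then $\sum_it_i\leq\sigma_u(S_0)+2\eta'$ and $|Dz_i|(\R^N)\leq(K_0+1)t_i+t_{i+1}$. Thus $z\coloneqq\sum_iz_i$ converges in $BV_0(U)$, with $\|z\|_{L^1}\leq\eta$ and $|Dz|(U)\leq K\sigma_u(S_0)+\eta$.

We have $D(u+z)=Du_i$ on $U\setminus V_i$, and $\sigma_{u+z}(V_i)\leq t_i+\sum_{l\geq i}|Dz_l|(\R^N)\to0$. So $\bigcap_iV_i$ is $\sigma_{u+z}$-negligible and carries no energy. Therefore
\begin{align*}
E(u+z;U)&=E(u;U\setminus V_0)+\sum_{i\geq0}E(u_{i+1};V_i\setminus V_{i+1})\\
&\leq E(u;U\setminus S_0)+K\sigma_u(S_0)+\eta .
\end{align*}
The estimates follow from \eqref{split}. Since its energy is finite, $u+z\in SBV(U)$.
\end{proof}

\subsection{Equivalent characterizations of the densities}

For a box $R$, $v\in BV(R)$, and $B\in\M$, let
\begin{equation}\label{mk}
m_k(v,B;R)\coloneqq\inf_{u\in BV(R)}\Big\{E_k(u;R)+k\|u-v\|_{L^1(\partial R)}+k\Big|\int_R\nabla u\,\de x-B\Big|\Big\}.
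\end{equation}
This quantity is nondecreasing in $k$. It does not change if a constant is added to $v$, or if $v$ and $R$ are translated together. Clearly
\begin{equation}\label{lip}
|m_k(v,B;R)-m_k(v',B';R)|\leq k\|v-v'\|_{L^1(\partial R)}+k|B-B'| .
\end{equation}
If $R_i\subset R$ are finitely many disjoint boxes and $B_i\in\M$, then
\begin{equation}\label{sub}
m_k(v,B;R)\leq\sum\nolimits_im_k(v,B_i;R_i)+2k\,\sigma_v\Big(R\setminus\bigcup\nolimits_iR_i\Big)+k\Big|B-\sum\nolimits_iB_i\Big| .
\end{equation}
To see this, paste competitors $u_i$ into $v$, obtaining $v+z$. On $R'\coloneqq R\setminus\bigcup_iR_i$ we have $\nabla z=0$ a.e.\ and $E_k(v+z;R')\leq k\sigma_v(R')+k|Dz|(R')$. Since $\|z\|_{L^1(\partial R)}=|Dz|(\partial R)$, \eqref{sub} follows from \eqref{paste}. The empty family gives
\begin{equation}\label{growth}
m_k(v,B;R)\leq2k\,\sigma_v(R)+k|B| .
\end{equation}

A \emph{model} is one of the three triples
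\[
(v,\alpha,\tau)=(\ell_A,N,\cL^N),\qquad(s_{\lambda,\nu},N-1,\cH^{N-1}\res\nu^\perp),\qquad(0,0,\delta_0),
\]
together with a unit cube $P$, which in the second case has two faces orthogonal to $\nu$.

\begin{lemma}\label{lem:cell}
For every model and every $B\in\M$, the limit
\[
\lim_{r\to0^+}r^{-\alpha}m_k(v,r^\alpha B;rP)
\]
exists and does not depend on $P$. Denote it by $H_k(A,B)$, $h^j_k(\lambda,B,\nu)$, and $h^p_k(B)$ in the three cases. These functions are finite and lower semicontinuous. The function $H_k$ is Lipschitz, is convex along lines with direction in $\cD$, and satisfies
\begin{equation}\label{box}
m_k(\ell_A,|R|B;R)\leq|R|\,H_k(A,B)\qquad\text{for every box }R .
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the lower limit, which is finite by \eqref{growth}, and let $R$ be a box centered at the origin. Put $\omega(R)\coloneqq0$ in the first model and $\omega(R)\coloneqq|R|$ in the other two. We can place in $R$ a number $n_r$ of disjoint translates of $rP$, centered on the support of $\tau$, with $n_rr^\alpha\to\tau(R)$ as $r\to0$. On each of them $v$ is, up to a constant, a translate of $v|_{rP}$. The rest of $R$ has $\sigma_v$-measure at most $\omega(R)+o(1)$. By \eqref{sub},
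\[
m_k(v,\tau(R)B;R)\leq\tau(R)q+2k\omega(R).
\]
Taking $R=\rho P$ and $\rho\to0$, we see that the limit exists and that
\[
q=\sup_R\frac{m_k(v,\tau(R)B;R)-2k\omega(R)}{\tau(R)},
\]
the supremum being over boxes centered at the origin. This proves \eqref{box} and the independence of $P$. By \eqref{lip}, each quotient is continuous in the parameters $A,B,\lambda,\nu$, which gives lower semicontinuity. The Lipschitz continuity of $H_k$ follows directly from \eqref{lip}.

Finally, let $(A,B)=\theta(A_1,B_1)+(1-\theta)(A_2,B_2)$ with $0<\theta<1$ and $A_1-A_2=a\otimes\nu$. On $rQ_\nu$, the function $\ell_A$ is a uniform limit of Lipschitz functions whose gradients equal $A_1$ and $A_2$ on alternating slabs, with volume fractions $\theta$ and $1-\theta$. By \eqref{lip}, \eqref{sub}, and \eqref{box},
\[
r^{-N}m_k(\ell_A,r^NB;rQ_\nu)\leq\theta H_k(A_1,B_1)+(1-\theta)H_k(A_2,B_2).
\]
Letting $r\to0$ gives the asserted convexity.
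\end{proof}

For $Z\in\cD$ we may thus define $h^c_k(Z)\coloneqq\lim_{t\to+\infty}H_k(tZ)/t$. This function is Lipschitz and positively one-homogeneous on $\cD$. Since $H_k(0,0)\leq k$, convexity gives
\begin{equation}\label{reck}
H_k(tZ)\leq k+t\,h^c_k(Z)\qquad\text{for }Z\in\cD,\ t\geq0 .
\end{equation}

\begin{proposition}\label{prop:limit}
The limits in \eqref{hc} exist, $h^c$ does not depend on $B_0$, and $h^j$ does not depend on the choice of $Q_\nu$. The functions $H,h^j,h^p,h^c$ are Borel, and they are the decreasing limits of the corresponding densities of $E^{(\eps)}$ as $\eps\to0$. The function $H$ is convex along lines with direction in $\cD$. If $E$ is coercive, then, as $k\to\infty$,
\[
H_k\uparrow H,\qquad h^j_k\uparrow h^j,\qquad h^p_k\uparrow h^p,\qquad h^c_k\uparrow H^\infty=h^c .
\]
\end{proposition}

\begin{proof}
Suppose first that $E$ is coercive. Fix a model and $B\in\M$, let $q_k$ be the limit in Lemma~\ref{lem:cell}, and let $q\coloneqq\sup_kq_k$. Testing \eqref{mk} with a sequence as in \eqref{adm} gives $q\leq\mathfrak e_\alpha(v,B;P)$.

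For the converse, let $q<+\infty$. Choose $r_k\leq1/k$ and $u_k\in BV(r_kP)$ with
\[
E_k(u_k;r_kP)+k\|u_k-v\|_{L^1(\partial(r_kP))}+k\Big|\int_{r_kP}\nabla u_k\,\de x-r_k^\alpha B\Big|\leq\Big(q+\frac1k\Big)r_k^\alpha .
\]
Since $\sigma_v(\partial(r_kP))=0$, there is $\rho_k\in(r_k,r_k+r_k/k)$ with $\sigma_v(\rho_kP\setminus r_kP)\leq r_k^\alpha/k^2$. Extend $u_k$ by $v$ to $\rho_kP$. Then $u_k=v$ on $\partial(\rho_kP)$, $E_k(u_k;\rho_kP)\leq(q+2/k)\rho_k^\alpha$, and $\rho_k^{-\alpha}\int_{\rho_kP}\nabla u_k\,\de x\to B$. For large $k$, Lemma~\ref{lem:repair} gives $z_k\in BV_0(\rho_kP)$ with
\[
E(u_k+z_k;\rho_kP)\leq(q+3/k)\rho_k^\alpha,\qquad\rho_k^{-\alpha}|Dz_k|(\rho_kP)\to0 .
\]
By \eqref{coerk}, the functions $u_k+z_k$ satisfy \eqref{adm}. Hence $\mathfrak e_\alpha(v,B;P)\leq q$. This proves the first three convergences, and with them the convexity of $H$.

Let $Z_0\coloneqq(B_0,B_0)$ and $Z\in\cD$. The competitor $\ell_{B_0}$ shows that $H_k(Z_0)\leq H(Z_0)\leq W(B_0)$. By convexity the limit $H^\infty(Z)$ exists, and, since $H_k$ is Lipschitz,
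\begin{align*}
H^\infty(Z)&=\sup_{t>0}\frac{H(Z_0+tZ)-W(B_0)}t\\
&=\sup_k\,\sup_{t>0}\frac{H_k(Z_0+tZ)-W(B_0)}t=\sup_kh^c_k(Z).
\end{align*}
The last expression does not involve $B_0$. By \eqref{coerk} we have $H\leq H^{(\eps)}\leq(1+\eps/c)H+\eps/c^2$, so $h^c=H^\infty$. All four densities are suprema of lower semicontinuous functions.

For general $E$, the bound on the variation in \eqref{adm} gives $\mathfrak e_\alpha=\inf_{\eps>0}\mathfrak e_\alpha^{(\eps)}$. The remaining assertions follow by applying the coercive case to $E^{(\eps)}$ and letting $\eps\to0$.
\end{proof}

\subsection{One-dimensional profiles and blow-up}

Let $A=a\otimes\nu$, where $a\in\R^d$ may be zero, and let $B\in\M$. A \emph{profile} of size $\rho>0$ and mass $M>0$ is a function $v(y)=a\gamma(y\cdot\nu)$ on $\rho Q_\nu$, where $\gamma$ is nondecreasing on $(-\rho/2,\rho/2)$ and has limits $0$ and $M\rho^{1-N}$ at the endpoints. Thus $Dv(\rho Q_\nu)=MA$. If $a=0$, the zero function is a profile of any mass.

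\begin{lemma}\label{lem:profile}
Let $v_n$ be profiles of size $\rho_n$ and mass $M_n$, and put
\[
q_n\coloneqq M_n^{-1}m_k(v_n,M_nB;\rho_nQ_\nu).
\]
\begin{enumerate}
\item[(i)] We have $q_n\leq h^c_k(A,B)+k\rho_n^N/M_n$.
\item[(ii)] If $\rho_n^N/M_n\to0$, $M_n\to0$, and $|a|M_n\rho_n^{1-N}\to0$, then $q_n\to h^c_k(A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_n(y)=a\gamma_n(y\cdot\nu)$.

(i) Approximating $\gamma_n$ in $L^1$ with fixed limits at the endpoints and using \eqref{lip}, we may assume that it is continuous and piecewise affine. Then $\nabla v_n=t_iA$ on slabs $R_i$, where $t_i\geq0$ and $\sum_it_i|R_i|=M_n$. By \eqref{sub}, \eqref{box}, and \eqref{reck},
\[
M_nq_n\leq\sum\nolimits_i|R_i|H_k(t_iA,t_iB)\leq k\rho_n^N+M_nh^c_k(A,B).
\]

(ii) Note that $\rho_n\to0$. Fix $t,r>0$. For large $n$ we construct $w_n\in BV(rQ_\nu)$ and $L_n$ disjoint translates of $\rho_nQ_\nu$ in $rQ_\nu$, with union $U_n$, such that on each of them $w_n$ is a translate of $v_n$ plus a constant, and
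\begin{equation}\label{dilute}
w_n\to\ell_{tA}\ \text{ uniformly},\qquad L_nM_n\to tr^N,\qquad|Dw_n|(rQ_\nu\setminus U_n)\to0 .
\end{equation}
If $a=0$, take $w_n\coloneqq0$ and $L_n\coloneqq\lfloor tr^N/M_n\rfloor$. There is room for the cubes because $L_n\rho_n^N\to0$.

If $a\neq0$, put $p_n\coloneqq M_n\rho_n^{1-N}/t$, so that $p_n\to0$ and $\rho_n/p_n\to0$. Extend $\gamma_n$ to $\R$ by its limits at the endpoints, let $b_i\coloneqq-r/2+(i-\frac12)p_n$ for $1\leq i\leq\lfloor r/p_n\rfloor$, and set
\[
w_n(y)\coloneqq a\Big(\sum\nolimits_i\gamma_n(y\cdot\nu-b_i)-\frac{tr}2\Big).
\]
The sum is a staircase with steps of height $tp_n$ at distance $p_n$, so $w_n\to\ell_{tA}$ uniformly. In each slab $rQ_\nu\cap\{|y\cdot\nu-b_i|<\rho_n/2\}$ place $\lfloor r/\rho_n\rfloor^{N-1}$ cubes. Then $L_nM_n\to tr^N$. Since $|Dw_n|(rQ_\nu)\leq|a|tr^N$ and $|Dw_n|(U_n)=|a|L_nM_n$, \eqref{dilute} holds.

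In both cases, \eqref{lip}, \eqref{sub}, and \eqref{dilute} give
\[
m_k(\ell_{tA},r^NtB;rQ_\nu)\leq tr^N\liminf_{n\to\infty}q_n+2kr^N .
\]
Divide by $tr^N$, and let $r\to0$ and then $t\to+\infty$. We obtain $h^c_k(A,B)\leq\liminf_nq_n$, and (i) completes the proof.
\end{proof}

Now fix $(g,G)\in mSD$ and put $\mu\coloneqq\cL^N+|Dg|+|G|$ on $\Omega$. Let $J_k$ be given by \eqref{J} with the densities $H_k,h^j_k,h^c_k,h^p_k$. Restricting the integrals and the sum to Borel subsets of $\Omega$ makes $J_k(g,G;\cdot)$ a measure. By \eqref{growth} it has the form $f_k\mu$ with $0\leq f_k\leq2k$.

\begin{proposition}\label{prop:blowup}
For $\mu$-a.e.\ $x\in\Omega$ there are a unit cube $P$ and sets $T_n\subset(0,1/n)$ of positive Lebesgue measure such that, writing $R_\rho\coloneqq x+\rho P$,
\[
\lim_{n\to\infty}\frac{m_k(g,G(R_{\rho_n});R_{\rho_n})}{\mu(R_{\rho_n})}=f_k(x)\qquad\text{for every choice of }\rho_n\in T_n .
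\]
\end{proposition}

\begin{proof}
The measure $\mu$ has the same null sets as the sum of the mutually singular measures $\cL^N$, $|D^jg|$, $|G^p_g|$, and $|D^cg|+|G^d_g|$, so we may treat these separately. After choosing $x$, we translate it to the origin. We will use the following consequence of \eqref{fubini} and Chebyshev's inequality: for $w\in BV(R_r)$,
\begin{equation}\label{radii}
\|w\|_{L^1(\partial R_\rho)}\leq\frac8r\|w\|_{L^1(R_r)}\quad\text{for all $\rho$ in a subset of $(r/2,r)$ of positive measure.}
\end{equation}

\smallskip\noindent\textbf{Step 1: Bulk points, jump points, and atoms.}
We associate with $x$ a model and a matrix $B$ as follows:
\begin{itemize}
\item for $\cL^N$-a.e.\ $x$, take $v=\ell_{\nabla g(x)}$, $\alpha=N$, $P=Q$, and $B=G^a(x)$;
\item for $\cH^{N-1}$-a.e.\ $x\in S_g$, take $v=s_{[g](x),\nu_g(x)}$, $\alpha=N-1$, $P=Q_{\nu_g(x)}$, and $B=\frac{\de G^j_g}{\de(\cH^{N-1}\res S_g)}(x)$;
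\item for an atom $x$ of $G^p_g$, take $v=0$, $\alpha=0$, $P=Q$, and $B=G(\{x\})$.
\end{itemize}
In each case there are $\beta\in(0,+\infty)$ and constants $c_r\in\R^d$ such that, as $r\to0$,
\[
r^{-\alpha}\mu(R_r)\to\beta,\qquad r^{-\alpha}G(R_r)\to B,\qquad\|g-c_r-v\|_{L^1(R_r)}=o(r^{\alpha+1}).
\]
The first two limits follow from Theorem~\ref{thm:morse}(i); at jump points we also use $r^{1-N}|D^jg|(R_r)\to|[g](x)|$, which holds by rectifiability. The third property follows, respectively, from approximate differentiability \cite[Theorem~3.83]{AFP}, from the definition of a jump point, and from the Poincar\'e inequality together with $|Dg|(\{x\})=0$.

By the definition of $J_k$, the number $\beta f_k(x)$ is the limit in Lemma~\ref{lem:cell} for this model. Take small radii $r_n\leq1/n$, and let $T_n$ be given by \eqref{radii} for $r=r_n$ and $w=g-c_{r_n}-v$. For $\rho_n\in T_n$, \eqref{lip} yields
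\[
m_k(g,G(R_{\rho_n});R_{\rho_n})=m_k(v,\rho_n^\alpha B;R_{\rho_n})+o(\rho_n^\alpha)=\rho_n^\alpha\big(\beta f_k(x)+o(1)\big),
\]
as required.

\smallskip\noindent\textbf{Step 2: Diffuse singular points.}
Let $(A,B)\coloneqq\frac{\de(Dg,G)}{\de\mu}(x)$. For $(|D^cg|+|G^d_g|)$-a.e.\ $x$ we have $A=a\otimes\nu$, by the rank-one theorem and because $A=0$ at $|G^d_g|$-a.e.\ point. Moreover, $f_k(x)=h^c_k(A,B)$ by homogeneity. With $P\coloneqq Q_\nu$, we may also assume that, as $r\to0$,
\begin{equation}\label{diffuse}
\begin{gathered}
\delta_r\coloneqq|(Dg,G)-(A,B)\mu|(R_r)=o(\mu(R_r)),\\
r^N/\mu(R_r)\to0,\qquad\mu(R_r)\to0,\qquad|a|\,r^{1-N}\mu(R_r)\to0 .
\end{gathered}
\end{equation}
The first two properties come from Theorem~\ref{thm:morse}(i), and the third holds because $|D^cg|+|G^d_g|$ has no atoms. For the fourth, the set where $|Dg|$ has positive upper $(N-1)$-density is $\sigma$-finite for $\cH^{N-1}$, hence $|D^cg|$-negligible \cite[Theorem~2.56 and Proposition~3.92]{AFP}.

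We first compare $g$ with a monotone function of $y\cdot\nu$ on $R_r$. Let $\bar g(s)$ be the mean of $g$ on the section $R_r\cap\{y\cdot\nu=s\}$. The derivatives of $g$ in directions orthogonal to $\nu$ have variation at most $\delta_r$ on $R_r$. The Poincar\'e inequality on the sections, applied to mollifications of $g$, therefore gives $\|g-\bar g(y\cdot\nu)\|_{L^1(R_r)}\leq C_Nr\delta_r$. Put
\[
\gamma_r(s)\coloneqq r^{1-N}\mu(R_r\cap\{y\cdot\nu<s\}).
\]
The derivative of $\bar g-a\gamma_r$ is the image of the measure $r^{1-N}\big((Dg-A\mu)\nu\big)\res R_r$ under $y\mapsto y\cdot\nu$. So this function has essential oscillation at most $r^{1-N}\delta_r$, and for a suitable constant $c_r$
\begin{equation}\label{oned}
\|g-c_r-a\gamma_r(y\cdot\nu)\|_{L^1(R_r)}\leq(C_N+1)\,r\delta_r .
\end{equation}

There are radii $r_n\leq1/n$ with $\mu(R_{r_n})\leq2^{N+1}\mu(R_{r_n/2})$. Otherwise we would have $\mu(R_{2^{-i}r})\leq2^{-i(N+1)}\mu(R_r)$ for some small $r$ and all $i$, against \eqref{diffuse}. Let $T_n$ be given by \eqref{radii} for $r=r_n$ and the function in \eqref{oned}, and let $\rho_n\in T_n$. With $\mu_n\coloneqq\mu(R_{\rho_n})$ we obtain
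\begin{equation}\label{trace}
\|g-c_{r_n}-a\gamma_{r_n}(y\cdot\nu)\|_{L^1(\partial R_{\rho_n})}=o(\mu_n).
\end{equation}
If $a=0$, put $M_n\coloneqq\mu_n$. If $a\neq0$, let $M_n$ be $\rho_n^{N-1}$ times the increment of $\gamma_{r_n}$ on $(-\rho_n/2,\rho_n/2)$. In the latter case the Gauss--Green formula, \eqref{trace}, and \eqref{diffuse} give
\[
M_nA=Dg(R_{\rho_n})+o(\mu_n)=\mu_nA+o(\mu_n).
\]
So $M_n/\mu_n\to1$ in both cases. For large $n$, the function $a\gamma_{r_n}(y\cdot\nu)$ is, up to a constant, a profile $v_n$ of size $\rho_n$ and mass $M_n$, and Lemma~\ref{lem:profile}(ii) applies by \eqref{diffuse}. Together with \eqref{lip} and \eqref{trace}, it yields
\[
m_k(g,G(R_{\rho_n});R_{\rho_n})=m_k(v_n,M_nB;R_{\rho_n})+o(\mu_n)=\mu_n\big(h^c_k(A,B)+o(1)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We keep the notation $\mu$ and $f_k$. In the first two subsections $E$ is coercive. By Proposition~\ref{prop:limit} and monotone convergence, we then have $h^c=H^\infty$ and
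\begin{equation}\label{Jk}
\int_\Omega f_k\,\de\mu\uparrow J(g,G;\Omega)\qquad\text{as }k\to\infty .
\end{equation}

\subsection{Upper bound}

Suppose that $J\coloneqq J(g,G;\Omega)$ is finite, and fix $k\geq\max\{K,c\}$. By Proposition~\ref{prop:blowup} and Theorem~\ref{thm:morse}(i), $\mu$-a.e.\ point is the center of arbitrarily small cubes $R\subset\subset\Omega$ with
\[
\diam R<\frac1k,\qquad\mu(\partial R)=0,\qquad m_k(g,G(R);R)<\int_R\Big(f_k+\frac1k\Big)\de\mu .
\]
By Theorem~\ref{thm:morse}(ii) there are finitely many disjoint cubes $R_i$ of this kind such that $\Omega'\coloneqq\Omega\setminus\bigcup_iR_i$ has $\mu(\Omega')\leq k^{-2}$. Choose $u_i\in BV(R_i)$ nearly optimal in \eqref{mk}, so that
\begin{equation}\label{sum}
\sum_i\Big(E_k(u_i;R_i)+k\|u_i-g\|_{L^1(\partial R_i)}+k\Big|\int_{R_i}\nabla u_i\,\de x-G(R_i)\Big|\Big)\leq J+\frac{\mu(\Omega)}k .
\end{equation}
Let $w_k$ be obtained by pasting the $u_i$ into $g$. By \eqref{paste} and \eqref{sum},
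\[
E_k(w_k;\Omega)\leq\sum\nolimits_iE_k(u_i;R_i)+k\sigma_{w_k}(\Omega')\leq J+\frac{\mu(\Omega)+1}k .
\]
Hence $|Dw_k|(\Omega)$ is bounded, by \eqref{coerk}. The Poincar\'e inequality for the compactly supported functions $\chi_{R_i}(u_i-g)$ gives
\[
\|w_k-g\|_{L^1(\Omega)}\leq\frac1k\sum\nolimits_i\big(|D(u_i-g)|(R_i)+\|u_i-g\|_{L^1(\partial R_i)}\big)\to0 .
\]
Let $\varphi\in C_0(\Omega)$ have modulus of continuity $\omega_\varphi$. Replacing $\varphi$ on each $R_i$ by its value at the center, we get
\begin{align*}
\Big|\int_\Omega\varphi\nabla w_k\,\de x-\int_\Omega\varphi\,\de G\Big|\leq{}&\omega_\varphi(1/k)\,(|Dw_k|+|G|)(\Omega)\\
&+\|\varphi\|_\infty\Big(\sum_i\Big|\int_{R_i}\nabla u_i\,\de x-G(R_i)\Big|+\mu(\Omega')\Big).
\end{align*}
The right-hand side tends to zero by \eqref{sum}.

Finally, Lemma~\ref{lem:repair} with $\eta=1/k$ provides $z_k\to0$ in the norm of $BV(\Omega)$ such that $w_k+z_k\in SBV(\Omega)$ and $E(w_k+z_k;\Omega)\leq E_k(w_k;\Omega)+1/k$. Thus $w_k+z_k\wsto(g,G)$, and $I(g,G;\Omega)\leq J$.

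\subsection{Lower bound}

Let $u_n\wsto(g,G)$ with $\liminf_nE(u_n;\Omega)<+\infty$. Passing to a subsequence, we may assume that the lower limit is a limit, that $\sum_n\|u_n-g\|_{L^1(\Omega)}<+\infty$, and that $E(u_n;\cdot)\wsto\theta$ and $|Du_n|\wsto\theta'$ for finite measures $\theta,\theta'$ on $\Omega$.

Fix $x\in\Omega$ and a unit cube $P$, and let $R_\rho\coloneqq x+\rho P$. For almost every small $\rho$ we have $(\theta+\theta')(\partial R_\rho)=0$ and, by \eqref{fubini}, $\|u_n-g\|_{L^1(\partial R_\rho)}\to0$. For such $\rho$,
\[
E(u_n;R_\rho)\to\theta(R_\rho)\qquad\text{and}\qquad\int_{R_\rho}\nabla u_n\,\de x\to G(R_\rho).
\]
Testing \eqref{mk} with $u_n$ therefore gives $m_k(g,G(R_\rho);R_\rho)\leq\theta(R_\rho)$. The sets $T_n$ in Proposition~\ref{prop:blowup} have positive measure, so they contain such radii for large $n$. By Theorem~\ref{thm:morse}(i) we conclude that $f_k\leq\de\theta/\de\mu$ holds $\mu$-a.e. Hence
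\[
\int_\Omega f_k\,\de\mu\leq\theta(\Omega)\leq\lim_{n\to\infty}E(u_n;\Omega)\qquad\text{for every }k .
\]
By \eqref{Jk}, $J(g,G;\Omega)\leq I(g,G;\Omega)$. This proves part (i).

\subsection{Energies that are not coercive}

We use the usual perturbation argument (cf.\ \cite{CF,BFM}). Admissible sequences have bounded variation, so part (i) gives
\[
I=\inf_{0<\eps\leq1}I^{(\eps)}=\inf_{0<\eps\leq1}J^{(\eps)} .
\]
Since $E^{(\eps)}\geq\eps E^{(1)}$ for $\eps\leq1$, we have $J^{(\eps)}\geq\eps J^{(1)}$. Thus $I=+\infty$ wherever $J^{(1)}=+\infty$. Where $J^{(1)}$ is finite, Proposition~\ref{prop:limit} and dominated convergence give $J^{(\eps)}\to J$.

Suppose now that $W\leq C(1+|A|)$ and $\psi\leq C|\lambda|$. For each model, the functions
\[
v+\chi_{(r/2)P}\,\ell_{Y_r},\qquad Y_r\coloneqq\Big(\frac2r\Big)^N\Big(r^\alpha B-\int_{rP}\nabla v\,\de x\Big),
\]
satisfy \eqref{adm} as $r\to0$. They show that
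\begin{equation}\label{linear}
\begin{gathered}
H(A,B)\leq C'(1+|A|+|B|),\\
h^j(\lambda,\Lambda,\nu)\leq C'(|\lambda|+|\Lambda|),\qquad h^p(B)\leq C'|B| .
\end{gathered}
\end{equation}
The same bounds, with another constant, hold for the densities of $E^{(1)}$, and they imply a linear bound for $(H^{(1)})^\infty$. So $J^{(1)}$ is finite on $mSD$. \qed

\section{Homogeneous interfacial densities}\label{sec:hom}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
(i) By the homogeneity of $\psi$, the substitution $u\mapsto su(\cdot/s)$ multiplies $E$ and $E_k$ by $s^N$. Hence
\[
m_k(sv(\cdot/s),s^NB;sR)=s^Nm_k(v,B;R)\qquad\text{for }s>0 .
\]
The substitution turns a profile of size $\rho$ and mass $M$ into one of size $s\rho$ and mass $s^NM$. In Lemma~\ref{lem:profile} it leaves $q_n$ and $\rho_n^N/M_n$ unchanged, while $M_n$ and $M_n\rho_n^{1-N}$ can be made as small as we wish. So the conclusion of Lemma~\ref{lem:profile}(ii) now holds as soon as $\rho_n^N/M_n\to0$.

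Let $\rho_n\to0$. The profiles $s_{\lambda,\nu}$, with $a=\lambda$ and $M_n=\rho_n^{N-1}$, give $h^j_k(\lambda,\Lambda,\nu)=h^c_k(\lambda\otimes\nu,\Lambda)$. The zero profiles with $M_n=1$ give $h^p_k(B)=h^c_k(0,B)$. Apply these identities to $E^{(\eps)}$, and let $k\to\infty$ and then $\eps\to0$. By Proposition~\ref{prop:limit} we obtain the first assertion. By the homogeneity of $h^c$, the last four terms of \eqref{J} then combine into one integral of $h^c$ with respect to $|(D^sg,G^s)|$. In the coercive case this is \eqref{GS}.

\smallskip
In \eqref{unitcell} and \eqref{explicit}, both sides are the decreasing limits of the corresponding quantities for $E^{(\eps)}$. We may therefore assume from now on that $E$ is coercive.

\smallskip
(ii) Let $\widehat H(A,B)$ be the right-hand side of \eqref{unitcell}. By scaling and \eqref{coerk}, $H(A,\cdot)$ is the lower semicontinuous envelope of $\widehat H(A,\cdot)$. The competitor $\ell_A+\chi_{Q/2}\,\ell_{2^N(B-A)}$ shows that $\widehat H$ is finite.

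Next, let $u_1,u_2$ be competitors for $(A,B_1)$ and $(A,B_2)$. Split $Q$ into two slabs of volumes $\theta$ and $1-\theta$, and cover each, up to a null set, by countably many disjoint cubes parallel to $Q$. On every cube of the $i$-th slab, add to $\ell_A$ a rescaled copy of $u_i-\ell_A\in BV_0(Q)$. This gives a competitor for $(A,\theta B_1+(1-\theta)B_2)$ with energy $\theta E(u_1;Q)+(1-\theta)E(u_2;Q)$. So $\widehat H(A,\cdot)$ is convex and finite, hence continuous, and $H=\widehat H$.

\smallskip
(iii) By \eqref{linear} and Proposition~\ref{prop:limit}, the function
\[
H^\#(Z)\coloneqq\limsup_{t\to+\infty}H(tZ)/t
\]
is finite on $\M\times\M$, positively one-homogeneous, and convex along lines with direction in $\cD$. It coincides with $h^c$ on $\cD$, since we may take $B_0=0$. Fix $(A,B)\in\cD$. Theorem~\ref{thm:KK} gives a linear function $L\leq H^\#$ with $L(A,B)=h^c(A,B)$.

The competitors $\ell_{B'}$ and $s_{\lambda,\nu}$ show that $H(B',B')\leq W(B')$ and $h^j(\lambda,0,\nu)\leq\psi(\lambda,\nu)$. With (i) we deduce
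\[
L(B',B')\leq W^\infty(B'),\qquad L(\lambda\otimes\nu,0)\leq\psi(\lambda,\nu)
\]
for all $B',\lambda,\nu$. By linearity,
\[
h^c(A,B)=L(B,B)+L(A-B,0)\leq\Phi(B)+\Psi(A-B).
\]

Conversely, $\Phi$ and $\Psi$ are finite and sublinear. Let $0<\theta<1$. By \eqref{Rec} and \eqref{C} there is $C_\theta$ with $W\geq\theta W^\infty-C_\theta\geq\theta\Phi-C_\theta$. If $u\in SBV(rQ)$ equals $\ell_A$ on the boundary, then $D^ju(rQ)=r^NA-\int_{rQ}\nabla u\,\de x$. Jensen's inequality yields
\[
E(u;rQ)\geq\theta\,\Phi\Big(\int_{rQ}\nabla u\,\de x\Big)+\Psi\Big(r^NA-\int_{rQ}\nabla u\,\de x\Big)-C_\theta r^N .
\]
Hence $H(A,B)\geq\theta\Phi(B)+\Psi(A-B)-C_\theta$ for all $A,B$. Passing to recession functions and letting $\theta\to1$ completes the proof.
\end{proof}

\section{Further properties and examples}\label{sec:further}

If $h^p=h^c(0,\cdot)$, the last two terms of \eqref{J} merge, and $J$ has the four-term structure found in \cite{KKMZ}. By Theorem~\ref{thm:hom} this happens when $\psi$ is homogeneous. Here are two further cases, with no additional condition on $\psi$.

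\begin{proposition}\label{prop:atoms}
Assume \eqref{F}. Then $h^p\leq h^c(0,\cdot)$, and for coercive $E$
\begin{equation}\label{slope}
h^c(0,B)=\lim_{t\to0^+}\frac{h^p(tB)}t .
\end{equation}
Moreover, with or without coercivity, $h^p=h^c(0,\cdot)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $W(A)/|A|\to+\infty$ as $|A|\to\infty$;
\item[(b)] $N\geq2$ and $W$ satisfies \eqref{Rec}.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:limit} we may assume that $E$ is coercive. Lemma~\ref{lem:profile}(i) for zero profiles of mass $t$ gives $h^p_k(tB)\leq t\,h^c_k(0,B)$, and so $h^p(tB)\leq t\,h^c(0,B)$. Given $t_n\to0^+$, choose $\rho_n$ so small that $\rho_n^N=o(t_n)$ and $m_k(0,t_nB;\rho_nQ)=h^p_k(t_nB)+o(t_n)$. By Lemma~\ref{lem:profile}(ii),
\[
h^c_k(0,B)=\lim_{n\to\infty}\frac{h^p_k(t_nB)}{t_n}\leq\liminf_{n\to\infty}\frac{h^p(t_nB)}{t_n}.
\]
Letting $k\to\infty$ proves \eqref{slope}.

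In case (a), a sequence as in \eqref{adm} with $\alpha=0$ and bounded energy has $\int_{r_nQ}|\nabla u_n|\,\de x\to0$. Thus $h^p(B)=+\infty$ for $B\neq0$, while $h^c(0,0)=0$, and equality follows.

In case (b), for each $\delta>0$ we have $|W(A)-W^\infty(A)|\leq\delta|A|+C_\delta$. So $h^p$ does not change if $W$ is replaced by $W^\infty$. After this replacement, the substitution $u\mapsto u(\cdot/s)$ multiplies the energy, the variation, and $\int\nabla u\,\de x$ by $s^{N-1}$. Since $N\geq2$, $h^p$ is positively one-homogeneous, and \eqref{slope} gives the claim.
\end{proof}

We do not know whether $h^p=h^c(0,\cdot)$ always holds for $N\geq2$. For $N=1$ it does not.

\begin{example}[the atomic term is needed]\label{ex:atom}
Let $N=d=1$, $W(A)=|A|$, and $\psi(\lambda,\nu)=|\lambda|+\min\{|\lambda|,1\}$. These densities satisfy all assumptions of \cite{KKMZ} except the homogeneity of $\psi$. If $u$ vanishes at the endpoints of an interval and $\int\nabla u\,\de x=B$, its jumps add up to $-B$. By subadditivity its energy is at least $|B|+\psi(B,1)$, with equality for constant slope and a single jump. Hence, for $x\in\Omega$,
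\[
I(0,B\delta_x;\Omega)=h^p(B)=2|B|+\min\{|B|,1\}.
\]
This function vanishes at $B=0$ and is not positively one-homogeneous. It therefore cannot be written in the four-term form of \cite{KKMZ}, whatever densities are used.
\end{example}

\begin{example}[the role of coercivity]\label{ex:coercive}
Let $N=2$, $d=1$, $\psi(\lambda,\nu)=|\lambda|$, and
\[
W(A)\coloneqq\Big||A_2|-\sqrt{1+|A_1|}\,\Big| .
\]
Then $W$ is Lipschitz, $W^\infty(A)=|A_2|$, and $|W(A)-W^\infty(A)|\leq\sqrt{1+|A|}$. So all assumptions of \cite{KKMZ} on the densities hold except the coercivity of $W$. Since $d=1$, the function $H$ is convex. Moreover $0\leq H(B,B)\leq W(B)$, and the convex hull of $\{W=0\}$ is the whole plane. Therefore $H(B,B)=H^\infty(B,B)=0$ for all $B$, whereas $h^c(B,B)=|B_2|$ by \eqref{explicit}. Theorems~\ref{thm:main} and~\ref{thm:hom} give
\[
I(g,Dg;\Omega)=|D^s_2g|(\Omega)\qquad\text{for all }g\in BV(\Omega).
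\]
Thus \eqref{GS} fails. Smooth approximation shows that $I$ is not even sequentially weakly$^*$ lower semicontinuous.

Now replace $W$ by the function equal to $0$ on $\{W=0\}$ and to $+\infty$ elsewhere. Condition \eqref{F} still holds, and as above $J(g,Dg;\Omega)=0$ for $g\in W^{1,1}(\Omega)$. Along an admissible sequence with finite energy, the second component of $\nabla u_n$ is bounded in $L^2$. So $I(g,Dg;\Omega)=+\infty$ unless $\partial_2g\in L^2(\Omega)$. The distinction of cases in Theorem~\ref{thm:main}(ii) is therefore necessary.
\end{example}

\begin{example}[assumption \eqref{F} cannot be omitted]\label{ex:F}
Let $N=2$, $d=1$, and $\Omega\coloneqq(-3,3)^2\setminus([-2,2]\times[-1,1])$. Put $W(0)\coloneqq0$ and $\psi(\lambda,e_1)=\psi(-\lambda,-e_1)\coloneqq\lambda$ for $2<\lambda<3$, and let $W$ and $\psi$ be $+\infty$ otherwise. This energy is coercive. Define
\[
g\coloneqq\begin{cases}2\big(\chi_{\{x_1>-1\}}+\chi_{\{x_1>0\}}+\chi_{\{x_1>1\}}\big)&\text{if }x_2>0,\\3\big(\chi_{\{x_1>-1\}}+\chi_{\{x_1>1\}}\big)&\text{if }x_2<0.\end{cases}
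\]
The open sets $\Omega^\pm\coloneqq\Omega\cap\{\pm x_2>-1\}$ cover $\Omega$, and the sequences $(1\pm\frac1n)g$ show that $I(g,0;\Omega^\pm)<+\infty$. We claim that $I(g,0;\Omega)=+\infty$.

Suppose that $u_n\to g$ in $L^1(\Omega)$ and that each $u_n$ has finite energy. Then $D_2u_n=0$. On the strips $\Omega\cap\{\pm x_2>1\}$, the function $u_n$ is given by nondecreasing, right-continuous step functions $u_n^\pm(x_1)$ with all steps in $(2,3)$, and $u_n^+=u_n^-$ for $|x_1|>2$. By monotonicity, $u_n^\pm$ converge pointwise at the continuity points of their limits. For large $n$, the function $u_n^+$ has at least three steps in $(-\frac52,\frac52]$, so its increment there exceeds $6$. The increments of $u_n^-$ on $(-\frac52,0]$ and $(0,\frac52]$ tend to $3$. Each of these intervals thus contains at most one step, and the total increment is less than $6$. This contradicts $u_n^+(\pm\frac52)=u_n^-(\pm\frac52)$.

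Hence $I(g,0;\cdot)$ is not subadditive, and it has no integral representation with densities determined by $W$ and $\psi$.
\end{example}

\end{document}
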